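\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Pb{\mathbb P}
\def\one{\mathbf 1}

\begin{document}

\title{Homogenization of biased convolution type operators with singular kernels: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider parabolic problems for non-symmetric convolution type operators in a periodic elliptic medium, the jump kernel being an arbitrary finite measure. We find all the kernels for which homogenization in moving coordinates takes place. It holds in every continuous medium if and only if the kernel has a finite second moment and satisfies Cram\'er's condition. It holds in every measurable medium if and only if, in addition, the kernel has subexponential volume growth. In both cases the convergence is uniform on the whole time axis, and an estimate in the operator norm is valid.
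\end{abstract}

\section{Introduction}

We study the large scale behaviour of solutions of the equation $\partial_tu=Lu$, where
\begin{equation}\label{L}
(Lu)(x)=\int_{\R^d}\mu(x,x-z)\big(u(x-z)-u(x)\big)\,a(dz).
\end{equation}
Here $a$ is a finite measure, and $\mu$ is a periodic function bounded between two positive constants. No symmetry is assumed.

For an even integrable kernel and a coefficient of product form this problem was solved by Piatnitski and Zhizhina in \cite{PZ17}. In \cite{PZ19} they treated the non-symmetric case. They assumed that $a$ has a finite second moment and a density whose periodization is square integrable. They proved that, in a frame moving with a velocity $b/\eps$, the diffusively rescaled solutions converge in $L^\infty((0,T),L^2(\R^d))$ to a solution of a heat equation. Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ} then considered arbitrary integrable kernels with three moments and approximated the resolvent in the operator norm with an error $O(\eps)$. These works rest on the compactness of the integral part of $L$ on the torus, which is in general lost for singular $a$. Chen, Chen, Kumagai and Wang \cite{CCKW} allow singular jump measures, with continuous coefficients. However, uniform exponential ergodicity on the torus and a gradient bound for the corrector are among their hypotheses.

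In this work we determine the exact class of measures $a$ for which the theorem of \cite{PZ19} is true, see Theorem \ref{T1}. The answer depends on the class of media. For continuous $\mu$ one needs precisely a second moment and Cram\'er's condition. For measurable $\mu$ a third condition appears, on the volume growth of iterated neighbourhoods of sets. The class obtained contains all integrable kernels with a second moment, and also measures, such as the Cantor measure, all of whose convolution powers are singular. On the other hand, a kernel may have an absolutely continuous component and still lie outside this class. We also extend the convergence to $T=\infty$, prove an operator estimate, and give a criterion for an individual medium.

The main difficulty is to obtain an a priori estimate, since neither compactness nor an invariant density is available in advance. Several of our arguments have known antecedents. The growth condition plays the same role as in Sturm's theorem \cite{St} on $p$-independence of $L^p$ spectra. To exploit it we adapt the martingale approach to the Choquet--Deny theorem \cite{DSW} and a monotonicity argument of Kaimanovich and Vershik \cite{KV}. Continuous media are handled by the method of limit operators \cite{RRS}. The binomial estimate in Lemma \ref{gap} resembles that of \cite{FW} for commuting operators. Once a spectral gap is known, we use Floquet--Bloch perturbation theory, as in \cite{PSSZ}. The counterexamples come from the Baire theorem; generic failure of the central limit theorem for Liouville quasi-periodic walks was proved in \cite{DFS}.

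\section{Problem setup and main results}

Without loss of generality $a$ is a Borel probability measure on $\R^d$ with $a(\{0\})=0$. We call a Borel function $\mu$ on $\R^d\times\R^d$ \emph{admissible} if, for some constants $\alpha_1,\alpha_2$,
$$
0<\alpha_1\le\mu(x,y)\le\alpha_2<\infty,\qquad \mu(x+k,y+k)=\mu(x,y)\quad\hbox{for }k\in\Z^d.
$$
Then $L$ is bounded in every $L^p(\R^d)$. We write $\|\cdot\|$ for the norm in $L^2(\R^d)$ and $\|\cdot\|_p$ for the norm in $L^p=L^p(\T^d)$, $\T^d=\R^d/\Z^d$. The same symbols denote operator norms. Set
$$
(L^\eps u)(x)=\frac1{\eps^2}\int_{\R^d}\mu\Big(\frac x\eps,\frac x\eps-z\Big)\big(u(x-\eps z)-u(x)\big)\,a(dz),
$$
and let $u^\eps$ and $u^0$ solve
$$
\partial_tu^\eps=L^\eps u^\eps,\qquad \partial_tu^0=\Theta\cdot\nabla\nabla u^0,\qquad u^\eps(\cdot,0)=u^0(\cdot,0)=\varphi .
$$
We say that \emph{homogenization holds} for $(a,\mu)$ if the conclusion of the main theorem of \cite{PZ19} is valid. That is, there are $b\in\R^d$ and a positive definite matrix $\Theta$ such that, for all $\varphi\in L^2(\R^d)$ and $T>0$,
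\begin{equation}\label{hom}
\sup_{0\le t<T}\Big\|u^\eps\Big(\cdot+\frac b\eps\,t,\,t\Big)-u^0(\cdot,t)\Big\|\to0\quad\hbox{as }\eps\to0.
\end{equation}

For a Borel set $E\subset\T^d$ and $\eta\in(0,1)$ we add to $E$ the points from which one jump leads to $E$ with probability greater than $\eta$, and we measure the growth under iteration:
$$
\mathcal N_\eta E=E\cup\{x\in\T^d:\ (a*\one_E)(x)>\eta\},\qquad
V_\eta(n)=\sup_{|E|>0}\frac{|\mathcal N_\eta^{\,n}E|}{|E|}.
$$
The sequence $V_\eta(n)$ is submultiplicative, and $V_\eta(1)\le1+1/\eta$. We use the moment condition, Cram\'er's condition and the condition of subexponential growth:
\begin{gather}
\int_{\R^d}|z|^2\,a(dz)<\infty,\tag{M}\\
\limsup_{|\xi|\to\infty}\Big|\int_{\R^d}e^{i\xi\cdot z}\,a(dz)\Big|<1,\tag{C}\\
\lim_{n\to\infty}\frac1n\log V_\eta(n)=0\quad\hbox{for every }\eta\in(0,1).\tag{G}
\end{gather}

\begin{theorem}\label{T1}
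{\rm(i)} Homogenization holds for all admissible $\mu$ if and only if $a$ satisfies {\rm(M), (C)} and {\rm(G)}.

{\rm(ii)} Homogenization holds for all continuous admissible $\mu$ if and only if $a$ satisfies {\rm(M)} and {\rm(C)}.

In both cases \eqref{hom} is valid with $T=\infty$.
\end{theorem}

\begin{remark}\rm
In \cite{PZ19} the function $\mu$ is periodic in each variable separately. If the kernel is biased, $\int z\,a(dz)\ne0$, all our counterexamples have this property. So for such kernels both equivalences also hold within this smaller class of media.
\end{remark}

\begin{theorem}\label{T2}
Let {\rm(M)} and {\rm(C)} hold, and let $\mu$ be admissible. Assume that {\rm(G)} holds or that $\mu$ is continuous. Then there are a positive function $v_0\in L^2(\T^d)$ of mean one and a bounded function $\omega$, with $\omega(r)\to0$ as $r\to0$, such that for all $\varphi\in L^2(\R^d)$
\begin{equation}\label{opest}
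\Big\|u^\eps\Big(\cdot+\frac b\eps\,t,\,t\Big)-e^{t\Theta\cdot\nabla\nabla}\Big(v_0\Big(\frac\cdot\eps\Big)\varphi\Big)\Big\|\le\omega\Big(\frac\eps{\sqrt t}\Big)\|\varphi\|,\qquad t\ge\eps^2 .
\end{equation}
If $\int|z|^{2+\tau}a(dz)<\infty$ with $0<\tau\le1$, one can take $\omega(r)=Cr^\tau$.
\end{theorem}

For an individual medium, homogenization is equivalent to stability.

\begin{theorem}\label{T3}
Let {\rm(M)} and {\rm(C)} hold, and let $\mu$ be admissible. Homogenization holds for $(a,\mu)$ if and only if $\sup_{t\ge0}\|e^{tL}\|<\infty$. In this case \eqref{hom} is valid with $T=\infty$.
\end{theorem}

In Section \ref{s_ex} we check (C) and (G) for a wide class of kernels, and show that (G) does not follow from (M) and (C).

\section{Auxiliary periodic operators. Ground state}

In Sections 3--6 we rescale time so that $\alpha_2=1$. For periodic $f$ we have $L(e^{i\xi\cdot x}f)=e^{i\xi\cdot x}A(\xi)f$, where
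$$
A(\xi)f(x)=\int_{\R^d}\mu(x,x-z)\big(e^{-i\xi\cdot z}f(x-z)-f(x)\big)\,a(dz),\qquad A=A(0).
$$
These operators are bounded and norm continuous in $\xi$ in every $L^p$. The operators $e^{tL}$ are Markov, that is, positive and preserving constants. Hence $|e^{tA(\xi)}f|\le e^{tA}|f|$.

Let $\Omega=[-\pi,\pi]^d$. Every $u\in L^2(\R^d)$ has the Floquet--Bloch decomposition $u=\int_\Omega e^{i\xi\cdot x}u_\xi\,d\xi$ with periodic $u_\xi$, and $\|u\|^2=(2\pi)^d\int_\Omega\|u_\xi\|_2^2\,d\xi$. The operator $L$ acts on $u_\xi$ as $A(\xi)$. In particular,
\begin{equation}\label{norms}
\|e^{tL}\|=\max_{\xi\in\Omega}\|e^{tA(\xi)}\|_2=\|e^{tA}\|_2 .
\end{equation}
Denote $\gamma(\xi)=\int(1-\cos\xi\cdot z)\,a(dz)$.

\begin{lemma}\label{cramer}
If {\rm(C)} holds, then $\inf_{|\xi|\ge r}\gamma(\xi)>0$ for every $r>0$. If {\rm(C)} fails, there are $k_j\in\Z^d$ such that $|k_j|\to\infty$ and $\gamma(2\pi k_j)\to0$.
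\end{lemma}

\begin{proof}
The function $\gamma$ is uniformly continuous, and $\gamma(\xi)=0$ implies $\gamma(n\xi)=0$ for all integers $n$. This gives the first claim. If (C) fails, there are $|\xi_j|\to\infty$ such that $e^{i\xi_j\cdot z}$ converges in $L^2(a)$ to a constant. Passing to a subsequence, we may assume that $\xi_j$ converges modulo $2\pi\Z^d$ and $|\xi_{j+1}-\xi_j|\to\infty$. Then $\gamma(\xi_{j+1}-\xi_j)\to0$ and $\xi_{j+1}-\xi_j=2\pi k_j+o(1)$.
\end{proof}

The next lemma replaces the Fredholm and Krein--Rutman theorems used in \cite{PZ19}.

\begin{lemma}\label{gap}
Let {\rm(C)} hold, and let $M=\sup_{t\ge0}\|e^{tA}\|_p<\infty$ for some $p\in(1,\infty)$. Then there is a function $v_0>0$ with $A^*v_0=0$ and $\int_{\T^d}v_0\,dx=1$ such that, with $\Pi f=\int_{\T^d}fv_0\,dx$, the norms
\begin{equation}\label{decay}
\|e^{tA}-\Pi\|_q\qquad\hbox{and}\qquad\|e^{tA(\xi)}\|_q,\quad\xi\in\Omega\setminus\{0\},
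\end{equation}
decay exponentially as $t\to\infty$ for each $q\in(p,\infty)$. If moreover $\|e^{tA}\|_{3/2}=e^{o(t)}$, this is also true for $q=2$, and $v_0\in L^2$.
\end{lemma}

\begin{proof}
Let $L_0$ and $A_0(\xi)$ correspond to the coefficient $\mu\equiv\alpha_1$. We have $L+I\ge L_0+\alpha_1I\ge0$ in the sense of positivity preserving operators. The exponential series gives $e^{TL}\ge\theta e^{TL_0}$ with $\theta=e^{-T}$, so that $(e^{TL}-\theta e^{TL_0})/(1-\theta)$ is a Markov operator in $L^\infty(\R^d)$. Fix $\xi$. It follows that
$$
U:=e^{TA(\xi)}=\theta Q+(1-\theta)R,\qquad Q=e^{TA_0(\xi)},
$$
where $Q$ and $R$ are contractions in $L^\infty$.

Let $B_1,\dots,B_n$ be independent, equal to $Q$ with probability $\theta$ and to $R$ otherwise. Let $N$ be the number of times $Q$ is chosen. Then
$$
U^n=\E\,B_1\cdots B_n,\qquad Y_n:=\frac1n\sum_{k=1}^nU^{k-1}QU^{n-k}=\E\,\frac N{\theta n}\,B_1\cdots B_n .
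$$
Therefore $\|U^n-Y_n\|_\infty\le\E|1-N/(\theta n)|\le(\theta n)^{-1/2}$. Since $Q$ is a contraction in every $L^r$, we also have $\|U^n-Y_n\|_p\le M+M^2$. By the Riesz--Thorin theorem,
\begin{equation}\label{insert}
\|U^n-Y_n\|_q\to0\quad\hbox{as }n\to\infty,\qquad \|U^k\|_q\le M .
\end{equation}

The operator $Q$ is a Fourier multiplier with symbol of modulus $\exp(-T\alpha_1\gamma(\xi+2\pi k))$, $k\in\Z^d$. Let $\xi\in\Omega\setminus\{0\}$. By Lemma \ref{cramer} and interpolation we can choose $T$ so that $\|Q\|_q\le1/(2M^2)$. Then $\|Y_n\|_q\le1/2$, and $\|U^n\|_q<1$ for large $n$ by \eqref{insert}. This proves the decay of the second norm in \eqref{decay}.

For $\xi=0$ we have $\|Q-\Pi_0\|_q\to0$ as $T\to\infty$, where $\Pi_0f=\int_{\T^d}f\,dx$. The operators $U^{k-1}\Pi_0U^{n-k}$ map into constants. So the same argument shows that $e^{tA}$ decays exponentially on the quotient of $L^q$ by constants. As $A1=0$, the norm $\|Ae^{tA}\|_q$ decays exponentially. Hence $e^{tA}$ converges exponentially fast to a positive operator $\Pi$ that maps into constants and satisfies $\Pi1=1$, $\Pi A=0$. Thus $\Pi f=\int fv_0\,dx$, where $v_0\in L^{q'}$ is a probability density independent of $q$, and $A^*v_0=0$. For every $T$ we have $v_0=U^*v_0\ge e^{-T}Q^*v_0$, and $Q^*v_0\to1$ in $L^{q'}$ as $T\to\infty$. Therefore $v_0>0$ almost everywhere.

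For the last statement we interpolate the bounds for $Ae^{tA}$ and $e^{tA(\xi)}$ between $L^{3/2}$ and $L^q$, with $q>\max(p,2)$.
\end{proof}

\section{Corrector, drift $b$ and effective matrix $\Theta$}\label{s_eff}

Assume (M), (C) and $\sup_t\|e^{tA}\|_2<\infty$. Then the norms \eqref{decay} decay exponentially for all $q\in(2,\infty)$. As in \cite{PZ19}, we define the drift $b$ and the corrector $\varkappa$ by
\begin{equation}\label{cell}
f(x)=\int z\,\mu(x,x-z)\,a(dz),\qquad b=\Pi f,\qquad A\varkappa=f-b,\quad\Pi\varkappa=0 .
\end{equation}
Since $f$ is bounded, $\varkappa=-\int_0^\infty e^{tA}(f-b)\,dt$ belongs to every $L^q$ with $q<\infty$. For $\xi\in\R^d$ put $\psi=\xi\cdot\varkappa$, and define a symmetric matrix $\Theta$ by
\begin{equation}\label{Theta}
\Theta\xi\cdot\xi=\frac12\int_{\T^d}\int_{\R^d}\big(\xi\cdot z+\psi(x)-\psi(x-z)\big)^2\mu(x,x-z)\,v_0(x)\,a(dz)\,dx .
\end{equation}
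If this vanishes, then $\xi\cdot z=\psi(x-z)-\psi(x)$ for almost all $(x,z)$. Integrating in $x$ we get $\xi\cdot z=0$ for $a$-almost all $z$, so $\xi=0$ by Lemma \ref{cramer}. Thus $\Theta$ is positive definite. Denote $\lambda_0(\xi)=-ib\cdot\xi-\Theta\xi\cdot\xi$.

\begin{lemma}\label{bloch}
Let $q\in[2,\infty)$ be such that $\|e^{tA}-\Pi\|_q$ decays exponentially. Then there are $r_0>0$ and a function $\omega$ as in Theorem \ref{T2} such that
\begin{equation}\label{fibre}
\|e^{tA(\xi)}-e^{t\lambda_0(\xi)}\Pi\|_q\le\omega(t^{-1/2})\qquad\hbox{for }|\xi|\le r_0,\ t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By (M) the family $A(\xi)$ is $C^2$ in the operator norm. It is $C^{2,\tau}$ if the moment of order $2+\tau$ is finite. Zero is a simple isolated eigenvalue of $A$, and the rest of the spectrum is a compact subset of the open left half-plane. Integrating the resolvent of $A(\xi)$ along contours around these two parts, we obtain for small $\xi$, uniformly in $t\ge0$,
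$$
e^{tA(\xi)}=e^{t\lambda(\xi)}\Pi(\xi)+O(e^{-ct}),\qquad\Pi(\xi)=\Pi+O(|\xi|).
$$
The eigenvalue $\lambda(\xi)$ and the rank one projection $\Pi(\xi)$ are as smooth as $A(\xi)$.

Normalize the eigenfunction $\phi_\xi$ by $\Pi\phi_\xi=1$. The first order terms of $A(\xi)\phi_\xi=\lambda(\xi)\phi_\xi$ give \eqref{cell}, so $\phi_\xi=1+i\psi+O(|\xi|^2)$. Since $\lambda(\xi)=\Pi(A(\xi)-A)\phi_\xi$, we get
$$
\lambda(\xi)=-ib\cdot\xi-\iint\Big(\frac12(\xi\cdot z)^2-(\xi\cdot z)\,\psi(x-z)\Big)\mu(x,x-z)\,v_0(x)\,a(dz)\,dx+o(|\xi|^2).
$$
The right-hand side of \eqref{Theta} differs from this double integral by
$$
\Pi\Big(\psi\,\xi\cdot f+\frac12A(\psi^2)-\psi A\psi\Big)=(\xi\cdot b)\,\Pi\psi=0 .
$$
Hence $\lambda-\lambda_0=o(|\xi|^2)$, and $\lambda-\lambda_0=O(|\xi|^{2+\tau})$ under the stronger moment condition. For small $r_0$ the left-hand side of \eqref{fibre} is at most
$$
C\big(|\xi|+t|\lambda(\xi)-\lambda_0(\xi)|\big)e^{-ct|\xi|^2}+Ce^{-ct}.
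$$
The supremum of this expression over $|\xi|\le r_0$ is $o(1)$, respectively $O(t^{-\tau/2})$, as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that homogenization holds. By the uniform boundedness principle the norms $\|e^{tL^\eps}\|=\|e^{t\eps^{-2}L}\|$ are bounded for $t\le1$ and $\eps=1/n$, $n\in\mathbb N$. So $\sup_t\|e^{tL}\|<\infty$. This implication uses neither (M) nor (C).

Conversely, let $\sup_t\|e^{tL}\|<\infty$. By \eqref{norms} and Lemma \ref{gap}, Lemma \ref{bloch} applies with $q=3$. Using \eqref{fibre} for large $t$ and the continuity of $A(\xi)$ for bounded $t$, we find
$$
\Delta(\xi):=\sup_{t\ge0}\|e^{tA(\xi)}1-e^{t\lambda_0(\xi)}\|_2\to0\quad\hbox{as }\xi\to0 .
$$
Let the Fourier transform of $\varphi$ be supported in $\{|\xi|\le R\}$, and let $\eps R<\pi$. The Floquet--Bloch components of $\varphi(\eps\,\cdot)$ are constants, and they vanish for $|\xi|>\eps R$. So, after rescaling, the supremum in \eqref{hom} with $T=\infty$ is at most $\|\varphi\|\sup_{|\xi|\le\eps R}\Delta(\xi)$, which tends to zero. Such $\varphi$ are dense and both semigroups are uniformly bounded. Hence \eqref{hom} holds with $T=\infty$ for all $\varphi\in L^2(\R^d)$.
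\end{proof}

\begin{lemma}\label{oper}
If the norms \eqref{decay} decay exponentially for $q=2$, then \eqref{opest} holds.
\end{lemma}

\begin{proof}
By scaling we may take $\eps=1$ and $t\ge1$. The operator $\varphi\mapsto e^{t(\Theta\cdot\nabla\nabla-b\cdot\nabla)}(v_0\varphi)$ acts on the Floquet--Bloch components by
$$
g\mapsto\sum_{k\in\Z^d}e^{t\lambda_0(\xi+2\pi k)}c_k\,e^{2\pi ik\cdot x},
$$
where $c_k$ are the Fourier coefficients of $v_0g$. Since $|c_k|\le\|v_0\|_2\|g\|_2$, this operator equals $e^{t\lambda_0(\xi)}\Pi+O(e^{-ct})$, uniformly in $\xi\in\Omega$. For $|\xi|\le r_0$ we compare it with $e^{tA(\xi)}$ by \eqref{fibre}. On the compact set $\{\xi\in\Omega:|\xi|\ge r_0\}$ both operators are $O(e^{-ct})$ uniformly. Indeed, for each such $\xi$ the inequality $\|e^{tA(\xi)}\|_2<1/2$ holds for some $t$, and it persists in a neighbourhood of $\xi$.
\end{proof}

\section{A priori estimates. Continuous coefficients}

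It remains to verify the hypotheses of Lemma \ref{gap}. Let $\check a$ be the image of $a$ under $z\mapsto-z$, and put $\nu=\frac12(\delta_0+\check a)$. The operator $P=I+\frac12A$ has the form
$$
Pf(x)=\int m(x,z)f(x+z)\,\nu(dz),\qquad\alpha_1\le m\le2,\qquad\int m(x,z)\,\nu(dz)=1,
$$
where $m(x,z)=\mu(x,x+z)$ for $z\ne0$ and $m(x,0)=2-\int\mu(x,x-z)\,a(dz)$. Write $e_k(x)=e^{2\pi ik\cdot x}$. Since $|\int e_k\,d\nu|^2\le1-\frac12\gamma(2\pi k)$, condition (C) gives
\begin{equation}\label{rho}
\rho_0:=\sup_{k\in\Z^d\setminus\{0\}}\Big|\int e_k\,d\nu\Big|<1,\qquad\|\nu*g\|_2\le\rho_0\|g\|_2+\|g\|_1 .
\end{equation}

\begin{proposition}\label{apriori}
Let {\rm(C)} hold. Assume that $\mu$ is continuous or that {\rm(G)} holds. Then
\begin{equation}\label{subexp}
\|P^n\|_{3/2}=e^{o(n)},
\end{equation}
and there are $s\in(1,2]$, $n\in\mathbb N$, $\rho<1$ and $C$ such that the Doeblin--Fortet inequality holds:
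\begin{equation}\label{DF}
\|(P^*)^ng\|_s\le\rho\|g\|_s+C\|g\|_1\qquad\hbox{for all }g\in L^s,\ g\ge0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2} and of the sufficiency in Theorem \ref{T1}]
The operator $P^*$ is positive and preserves integrals. Iterating \eqref{DF}, we see that its powers are bounded in $L^s$. Since $e^{tA}=e^{-2t}\sum_n(2t)^nP^n/n!$, the semigroup $e^{tA}$ is bounded in $L^{s'}$, and $\|e^{tA}\|_{3/2}=e^{o(t)}$ by \eqref{subexp}. By Lemma \ref{gap} the norms \eqref{decay} decay exponentially for $q=2$. In particular $\sup_t\|e^{tL}\|<\infty$. Now we apply Theorem \ref{T3} and Lemma \ref{oper}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori} for continuous $\mu$]
For a Borel function $\chi$ on $\R^d$ with $|\chi|\le1$, let $P_\chi$ be obtained from $P$ by replacing $m(x,z)$ with $m(x,z)\chi(z)$. Put $r_\chi=\sup_x\int m(x,z)|\chi(z)|\,\nu(dz)$. We claim that for every $\kappa>0$ there is $C_\kappa$ such that
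\begin{equation}\label{freeze}
\|P_\chi^n\|_p\le C_\kappa(r_\chi+\kappa)^n\qquad\hbox{for all }\chi,\ n\hbox{ and }p\ge1 .
\end{equation}
Indeed, let $m^+(x,z)=\sup_{|x'-x|<h}m(x',z)$. By dominated convergence there is $h>0$ such that $\int(m^+-m)\,d\nu\le\kappa$ for all $x$. Cover $\T^d$ by $C_\kappa$ balls of radius $h$. On the ball with centre $x_j$ we have, with $y_i=z_1+\dots+z_i$,
$$
|P_\chi^nf(x)|\le\int|f(x+y_n)|\prod_{i=1}^nm^+(x_j+y_{i-1},z_i)\,|\chi(z_i)|\,\nu(dz_i).
$$
This is the convolution of $|f|$ with a measure of mass at most $(r_\chi+\kappa)^n$, and \eqref{freeze} follows. Taking $\chi=1$ we get \eqref{subexp}.

Now let $\chi$ be a weak limit in $L^2(\nu)$ of a sequence $e_{k_j}$ with $|k_j|\to\infty$. Then
$$
\int|\chi|^2d\nu=\lim_i\lim_j\int e_{k_i-k_j}\,d\nu\le\rho_0,\qquad\hbox{so}\qquad r_\chi\le1-\alpha_1(1-\sqrt{\rho_0}).
$$
Let $\kappa_0=\frac12(1+3^{1+d/2})^{-1}$. By \eqref{freeze} we can fix $n$ such that $\|P^n_\chi\|_2\le\kappa_0$ for all such $\chi$. We have $P^n(e_kf)=e_kP^n_{e_k}f$, and $P_{e_{k_j}}\to P_\chi$ strongly in $L^2$ by dominated convergence. Let $S_\Lambda$ be the orthogonal projection onto the span of $e_k$, $k\in\Lambda$. Every sequence $e_{k_j}$ has a subsequence converging weakly in $L^2(\nu)$. Therefore
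\begin{equation}\label{limop}
\limsup_{|k|\to\infty}\|P^nS_{k+\Lambda}\|_2\le\kappa_0\qquad\hbox{for every finite }\Lambda\subset\Z^d .
\end{equation}

Replace $m(\cdot,z)$ by its Fej\'er mean $\tilde m(\cdot,z)$. The resulting operator $\tilde P$ satisfies $\|P-\tilde P\|_2\le\int\sup_x|m-\tilde m|\,d\nu$, which tends to zero as the order of the mean grows. So we may assume that $H=\tilde P^n$ satisfies $\|P^n-H\|_2\le\kappa_0$. The operator $H$ changes each coordinate of a frequency by at most some integer $R$. Tile $\Z^d$ by cubes $\Lambda$ of side $R$. By \eqref{limop}, $\|HS_\Lambda\|_2\le3\kappa_0$ for all cubes outside a finite union $\Lambda_0$ of them. Each frequency occurs in at most $3^d$ of the functions $HS_\Lambda f$. Hence
$$
\|P^n-HS_{\Lambda_0}\|_2\le\kappa_0+3^{1+d/2}\kappa_0=\frac12 .
$$
Finally, $\|S_{\Lambda_0}H^*g\|_2\le C\|H^*g\|_1\le C'\|g\|_1$. This proves \eqref{DF} with $s=2$.
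\end{proof}

\section{A priori estimates. Measurable coefficients}

Here we prove Proposition \ref{apriori} under condition (G). We first show that a Markov chain whose jump law varies slowly along its trajectories can neither concentrate nor spread at an exponential rate.

Consider a Markov chain $X_{k+1}=X_k+Z_{k+1}$, $0\le k<n$, on $\T^d$. We assume that $X_0$ has a density $\pi_0$ and that, given the past, $Z_{k+1}$ has a law of the form $\sigma_k(X_k,z)\nu(dz)$. Then every $X_k$ has a density $\pi_k$. The law of $Z_{k+1}$ given $X_{k+1}=y$ is $\beta_{k+1}(y,z)\nu(dz)$, where
\begin{equation}\label{bayes}
\pi_k(x)\sigma_k(x,z)=\pi_{k+1}(x+z)\beta_{k+1}(x+z,z).
\end{equation}
Let $K$ be uniform on $\{0,\dots,n-1\}$ and let $\zeta$ have law $\nu$, with $K$, $\zeta$ and the chain independent. Put $w_k(x,z)=\pi_{k+1}(x+z)/\pi_k(x)$ and
$$
\hat\sigma=\sigma_K(X_K,Z_{K+1}),\qquad\hat\beta=\beta_{K+1}(X_{K+1},Z_{K+1}),\qquad W=w_K(X_K,Z_{K+1})=\hat\sigma/\hat\beta .
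$$
We deal with sequences of chains whose lengths $n$ tend to infinity, and suppress the index of the sequence. When an index $K+j$ with fixed $j$ occurs, the boundedly many values of $K$ for which it is out of range are discarded. This changes the expectations below by $O(1/n)$.

\begin{lemma}\label{mart}
Let $U,V\ge0$ be uniformly integrable sequences of random variables such that $\E(U|V)\le V$ and $\E\sqrt V-\E\sqrt U\to0$. Then $\E|U-V|\to0$.
\end{lemma}

\begin{proof}
We have $U=0$ on $\{V=0\}$. Expanding the square gives
$$
\E\big[(\sqrt U-\sqrt V)^2/\sqrt V;\ V>0\big]\le2(\E\sqrt V-\E\sqrt U).
$$
So $U-V\to0$ in probability, and uniform integrability yields the claim.
\end{proof}

\begin{lemma}\label{key}
Let {\rm(G)} hold. Suppose that the sequences $\hat\sigma$ and $\hat\beta$ are bounded in probability and that
\begin{equation}\label{slow}
\E\,|\sigma_{K+1}(X_{K+1},\zeta)-\sigma_K(X_K,\zeta)|\to0 .
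\end{equation}
Then $W\to1$ in probability.
\end{lemma}

\begin{proof}
\emph{Step 1. The backward law varies slowly.} Write $y=x+z+z'$. The density of $(K,X_K,Z_{K+1},Z_{K+2})$ with respect to the product of the uniform law in $k$ and $dx\,\nu(dz)\,\nu(dz')$ is
$$
J=\pi_k(x)\sigma_k(x,z)\sigma_{k+1}(x+z,z')=\pi_{k+2}(y)\beta_{k+2}(y,z')\beta_{k+1}(y-z',z).
$$
Let $\tilde J$ be obtained from $J$ by interchanging $z$ and $z'$, and put
$$
J^+=\pi_k(x)\sigma_k(x,z)\sigma_k(x,z'),\qquad J^-=\pi_{k+2}(y)\beta_{k+2}(y,z')\beta_{k+2}(y,z).
$$
Condition \eqref{slow} says that $J-J^+\to0$ in $L^1$. As $J^+$ is symmetric in $z,z'$, also $J-\tilde J\to0$ in $L^1$. Let
$$
U=\beta_{K+1}(X_{K+1},\zeta),\qquad U'=\beta_{K+2}(X_{K+2},\zeta),\qquad V=\E(U\,|\,K,X_{K+2},\zeta).
$$
Integrating $J-\tilde J$ in $z'$ with $k,y,z$ fixed, we obtain $\E|V-U'|\to0$. Since $\E[U;U>M]=\Pb(\hat\beta>M)$, the sequence $U$ is uniformly integrable, and so is $V$. Moreover, $\E\sqrt{U'}-\E\sqrt U=O(1/n)$, because the sum over the values of $K$ telescopes. Lemma \ref{mart} gives
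\begin{equation}\label{back}
\E|U-U'|\to0,\qquad\hbox{that is,}\qquad J-J^-\to0\ \hbox{ in }L^1 .
\end{equation}

\emph{Step 2. The function $w$ varies slowly.} By Step 1 the ratios $\tilde J/J$ and $J^\pm/J$ tend to $1$ in probability under the law $J$. Where these ratios are positive, \eqref{bayes} gives
$$
\frac{J^+J^-}{J\tilde J}=\frac{\pi_{k+1}(x+z)\,\pi_{k+1}(x+z')}{\pi_k(x)\,\pi_{k+2}(y)}=\frac{w_k(x,z')}{w_{k+1}(x+z,z')} .
$$
So the last ratio also tends to $1$ in probability. Fix $c>0$ and put
$$
\vartheta(w)=\min\{1,(\log w-c)_+\},\qquad h_k(x)=\int\vartheta(w_k(x,z))\min\{1,\sigma_k(x,z)\}\,\nu(dz).
$$
The expectation of $|h_{K+1}(X_{K+1})-h_K(X_K)|$ is bounded by the sum of the expectation in \eqref{slow} and $\E|\vartheta(w_{K+1}(X_{K+1},Z_{K+2}))-\vartheta(w_K(X_K,Z_{K+2}))|$. Therefore
\begin{equation}\label{hslow}
\E\,|h_{K+1}(X_{K+1})-h_K(X_K)|\to0 .
\end{equation}

\emph{Step 3. Use of the growth condition.} Fix $\eta\in(0,1/2)$. For $g\ge0$ define
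$$
Sg(x)=\inf\big\{t\ge0:\ \nu\{z:g(x+z)>t\}\le\eta\big\}.
$$
Then $\{Sg>t\}=\mathcal N_{2\eta}\{g>t\}$, and so $\|S^jg\|_1\le V_{2\eta}(j)\|g\|_1$. Consequently, the sets $B_{k,j}=\{S^j\pi_{k+j}\ge e^{cj}\pi_k\}$ satisfy
\begin{equation}\label{Bsmall}
\Pb(X_k\in B_{k,j})\le e^{-cj}V_{2\eta}(j).
\end{equation}
We show by induction on $j$ that
\begin{equation}\label{induct}
\Pb\big(h_K(X_K)\ge t,\ X_K\notin B_{K,j}\big)\to0\qquad\hbox{for every }t>\eta .
\end{equation}
For $j=0$ the event is empty. Let $x\notin B_{k,j+1}$. By the definition of $S$, the set of $z$ such that $w_k(x,z)\ge e^c$ and $x+z\in B_{k+1,j}$ has $\nu$-measure at most $\eta$. Hence
$$
h_k(x)\le\eta+\Pb(X_{k+1}\notin B_{k+1,j}\,|\,X_k=x).
$$
Take $t'\in(\eta,t)$. Using \eqref{hslow} we obtain
\begin{align*}
(t-\eta)\,\Pb\big(h_K(X_K)\ge t,\ X_K\notin B_{K,j+1}\big)
&\le\Pb\big(h_K(X_K)\ge t,\ X_{K+1}\notin B_{K+1,j}\big)\\
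&\le\Pb\big(h_{K+1}(X_{K+1})\ge t',\ X_{K+1}\notin B_{K+1,j}\big)+o(1).
\end{align*}
The right-hand side tends to zero by the induction hypothesis. This proves \eqref{induct}.

By \eqref{Bsmall} and \eqref{induct}, $\limsup\Pb(h_K(X_K)\ge2\eta)\le e^{-cj}V_{2\eta}(j)$ for every $j$. By (G) this upper limit is zero. As $\eta$ is arbitrary,
$$
\E\big[\vartheta(W)\min\{1,1/\hat\sigma\}\big]=\E\,h_K(X_K)\to0 .
$$
Since $\hat\sigma$ is bounded in probability, $\Pb(W>e^{2c})\to0$ for every $c>0$.

\emph{Step 4. Time reversal.} The chain $X'_k=-X_{n-k}$, with jumps $Z'_{k+1}=Z_{n-k}$, is of the same type, with the same measure $\nu$ and with $\sigma'_k(x,z)=\beta_{n-k}(-x,z)$. For this chain $\hat\sigma$ and $\hat\beta$ are interchanged, $W$ is replaced by $1/W$, and \eqref{slow} holds by \eqref{back}. So Step 3 also gives $\Pb(W<e^{-2c})\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{subexp} under condition {\rm(G)}]
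Let $p=3/2$ and suppose that \eqref{subexp} fails. By submultiplicativity there is $c>0$ such that $\|P^n\|_p\ge e^{3cn}$ for all $n$. Define $\kappa$ by $1+2\kappa=e^c$. Choose a convex function $\Phi\in C^2[0,\infty)$ that vanishes on $[0,1]$, is positive on $(1,\infty)$, is affine for large $u$, and satisfies
\begin{equation}\label{Phi}
u\le1+\kappa+\frac\kappa2\,\Phi(u).
\end{equation}
Let $\mathcal F$ be the class of Borel functions on $\T^d$ bounded between two positive constants. For $f\in\mathcal F$ let $\mathcal Mf(x)$ be the unique $t>0$ with $\int\Phi(f(x+z)/t)\,\nu(dz)=1$. The map $\mathcal M:\mathcal F\to\mathcal F$ is monotone and positively homogeneous. By \eqref{Phi} and the bound $m\le2$ we have $Pf\le e^c\mathcal Mf$. So for every $n$ there is $f\in\mathcal F$ such that $\|\mathcal M^nf\|_p\ge e^{cn}\|f\|_p$.

Put $F_k=\mathcal M^{n-k}f$ and $\Psi(u)=u\Phi'(u)$. We define a chain of length $n$ by
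$$
u_k(x,z)=\frac{F_{k+1}(x+z)}{F_k(x)},\qquad
\sigma_k(x,z)=\frac{\Psi(u_k(x,z))}{\int\Psi(u_k(x,\cdot))\,d\nu},\qquad
\pi_0=\frac{F_0^p}{\|F_0\|_p^p}.
$$
The function $\Psi$ is Lipschitz and $\Psi\ge\Phi$. Since $\int\Phi(u_k(x,\cdot))\,d\nu=1$, we have $\int u_k(x,\cdot)\,d\nu\le C$, and the denominator of $\sigma_k$ lies in $[1,C]$. Here and below $C$ does not depend on $n$. Consequently,
\begin{equation}\label{sigma}
\sigma_k\le Cu_k,\qquad\sigma_k=0\ \hbox{ if }u_k\le1,\qquad u_k\le C\sigma_k\ \hbox{ if }u_k\ge2 .
\end{equation}

We check the hypotheses of Lemma \ref{key}. Let $\hat u=u_K(X_K,Z_{K+1})$, so that $\hat u>1$. All the densities $\pi_k$ are bounded, and thus have finite entropy. By Jensen's inequality, $\E\log\pi_n(X_n)\ge\E\log\big(F_n(X_n)^p/\|F_n\|_p^p\big)$. Therefore
$$
\E\log W=\frac1n\,\E\log\frac{\pi_n(X_n)}{\pi_0(X_0)}
\ge\frac pn\,\E\log\frac{F_n(X_n)}{F_0(X_0)}+\frac pn\log\frac{\|F_0\|_p}{\|F_n\|_p}\ge p\,\E\log\hat u+pc .
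$$
Since $W/\hat u\le C/\hat\beta$ by \eqref{sigma}, this gives
\begin{equation}\label{entropy}
pc+(p-1)\,\E\log\hat u\ \le\ \E\log(W/\hat u)\ \le\ \log C-\E\log\hat\beta .
\end{equation}
Also $\E\hat\beta^{-1}\le1$, by the definition of $\beta$. Hence $\E\log\hat u$ and $\E(\log\hat\beta)_+$ are bounded. So $\hat u$, $\hat\sigma$ and $\hat\beta$ are bounded in probability.

To prove \eqref{slow}, fix $x$ and $\zeta$. The functions $u=u_k(x,\cdot)$ and $\tilde u=u_{k+1}(x+\zeta,\cdot)$ satisfy $\int\Phi(u)\,d\nu=\int\Phi(\tilde u)\,d\nu$. By convexity, $\int\Phi'(u)\tilde u\,d\nu\le\int\Psi(u)\,d\nu$. Together with the identity
$$
u_k(x,z)\,u_{k+1}(x+z,\zeta)=u_k(x,\zeta)\,u_{k+1}(x+\zeta,z)
$$
this yields
$$
\int\sigma_k(x,z)\,u_{k+1}(x+z,\zeta)\,\nu(dz)\le u_k(x,\zeta).
$$
Thus $U=u_{K+1}(X_{K+1},\zeta)$ and $V=u_K(X_K,\zeta)$ satisfy $\E(U|V)\le V$. By \eqref{sigma}, $\E[V;V>M]\le C\,\Pb(\hat u>M)$ for $M\ge2$. So $V$ is uniformly integrable, and so is $U$, which differs from it by a shift of the index. By telescoping, $\E\sqrt V-\E\sqrt U=O(1/n)$. Lemma \ref{mart} gives $\E|U-V|\to0$. This implies \eqref{slow}, because $\Psi$ is Lipschitz and the denominators of $\sigma_k$ are at least $1$.

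By Lemma \ref{key}, $W\to1$ in probability. Since $W/\hat u\le\min\{W,C/\hat\beta\}$ and $\E\hat\beta^{-1}\le1$, we get $\E(\log(W/\hat u))_+\to0$. This contradicts the first inequality in \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of \eqref{DF} under conditions {\rm(C)} and {\rm(G)}]
We claim that for every $D>0$ there is $s\in(1,2]$ such that
\begin{equation}\label{free}
\|\nu*g\|_s\le\big(1-D(s-1)\big)\|g\|_s+\|g\|_1\qquad\hbox{for all }g\in L^s,\ g\ge0 .
\end{equation}
This suffices. Indeed, the positive operator $g\mapsto P^*g-\alpha_1\,\nu*g$ has norm $1-\alpha_1$ in $L^1$ and norm at most $2$ in $L^\infty$. So its norm in $L^s$ is at most $(1-\alpha_1)^{1/s}2^{1-1/s}\le1-\alpha_1+2(s-1)$. With $D=3/\alpha_1$ we obtain $\|P^*g\|_s\le(2-s)\|g\|_s+\|g\|_1$.

Suppose that the claim fails for some $D$. Since $\|\nu*g\|_s\le\|g\|_s$, there are sequences $s\downarrow1$ and $g\ge0$ with
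$$
\|g\|_s=1,\qquad\|g\|_1\le D(s-1),\qquad\|\nu*g\|_s\ge1-D(s-1).
$$
Consider the chains with $\sigma_k\equiv1$ and $\pi_0=g^s$. Here $\pi_{k+1}=\nu*\pi_k$, and \eqref{slow} is trivial. Denote $\hat\beta_k=\beta_{k+1}(X_{k+1},Z_{k+1})=\pi_k(X_k)/\pi_{k+1}(X_{k+1})$.

The variable $R=(\nu*g)(X_1)/g(X_0)$ satisfies
$$
\E R^{s-1}=\|\nu*g\|_s^s\ge1-2D(s-1),\qquad \E R\le(\E R^s)^{1/s}\le1 .
$$
As $R^{s-1}-1\le(s-1)R$, for $M>1$ we get
$$
(1-M^{1-s})\,\Pb(R<1/M)\le\E(1-R^{s-1})+(s-1)\,\E R\le(2D+1)(s-1).
$$
So $\limsup\Pb(R<1/M)\le(2D+1)/\log M$. By Jensen's inequality $\pi_1\ge(\nu*g)^s$, and hence $\hat\beta_0\le R^{-s}$. Thus $\hat\beta_0$ is bounded in probability. Next, the quantity
$$
\E\big(1-M/\hat\beta_k\big)_+=\iint\big(\pi_k(y-z)-M\pi_{k+1}(y)\big)_+\,dy\,\nu(dz)
$$
does not increase with $k$. The reason is that convolution with $\nu$ commutes with shifts and does not increase the integral of the positive part. Therefore $\Pb(\hat\beta_k>2M)\le2\,\Pb(\hat\beta_0>M)$ for all $k$. So Lemma \ref{key} applies for any choice of the lengths $n\to\infty$, and gives $W\to1$ in probability.

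On the other hand, $\Pb(\pi_0(X_0)\le M)\le M\|g\|_1\to0$ for $M\ge1$. Since the $\hat\beta_k$ are bounded in probability, $\pi_k(X_k)\to\infty$ in probability for every fixed $k$. As $\E\,\pi_k(X_k)^{-1}\le1$, it follows that $\|\sqrt{\pi_k}\|_1=\E\,\pi_k(X_k)^{-1/2}\to0$. Let $n$ grow so slowly that $\max_{k<n}\|\sqrt{\pi_k}\|_1\to0$. Then \eqref{rho} yields
$$
\E\sqrt W=\frac1n\sum_{k<n}\int_{\T^d}\big(\nu*\sqrt{\pi_k}\big)\sqrt{\pi_{k+1}}\,dx\le\rho_0+o(1).
$$
This contradicts $W\to1$, and completes the proof of Proposition \ref{apriori}.
\end{proof}

\section{Necessity of the conditions}

The following three propositions complete the proof of Theorem \ref{T1}.

\begin{proposition}
If homogenization holds for $\mu\equiv1$, then {\rm(M)} holds.
\end{proposition}

\begin{proof}
Take a Gaussian $\varphi$ and compare the moduli of the Fourier transforms in \eqref{hom} at $t=1$. Along a sequence $\eps\to0$ we get $\eps^{-2}\gamma(\eps\xi)\to\Theta\xi\cdot\xi$ for almost all $\xi$. By Fatou's lemma, $\int(\xi\cdot z)^2a(dz)<\infty$ for these $\xi$.
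\end{proof}

\begin{proposition}
If {\rm(M)} holds and {\rm(C)} fails, then homogenization fails for some continuous admissible $\mu$. If $\int z\,a(dz)\ne0$, this $\mu$ can be chosen to depend on $x$ only.
\end{proposition}

\begin{proof}
Let $h\equiv1$ if $\int z\,a(dz)\ne0$. Otherwise let $h(z)=2+\tanh(e\cdot z)$, where $e\cdot z$ is not $a$-almost everywhere zero. In both cases $\bar z=\int z\,h(z)\,a(dz)\ne0$. Let $\mathcal O$ be the open set of positive functions in $C(\T^d;\R)$. For $\ell\in\mathcal O$ denote by $L_\ell$ and $u_\ell^\eps$ the operator and the solution corresponding to $\mu(x,y)=\ell(x)h(x-y)$. Here $\varphi\ge0$ is a fixed non-zero continuous function with compact support. Suppose that homogenization holds for every $\ell\in\mathcal O$.

The drift $b$ is then non-zero for every $\ell$. Indeed, let $Y_t$ be the jump process with generator $L_\ell$ started at $x/\eps$. The process $Y_t-Y_0+\bar z\int_0^t\ell(Y_r)\,dr$ is a martingale with second moment at most $Ct$. Hence $\eps|Y_{\eps^{-2}}|\to\infty$ in probability, and $u^\eps_\ell(x,1)=\E\,\varphi(\eps Y_{\eps^{-2}})\to0$ for each $x$. This rules out \eqref{hom} with $b=0$.

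Put $H_\eps(u)=\max_{|y|\le\eps^{-2}}|(\varphi*u)(y)|$. This functional is sequentially weakly continuous on $L^2(\R^d)$, and $H_\eps(u)\le\|\varphi\|\|u\|$. Taking $y=b/\eps$, we see from \eqref{hom} that the relatively closed sets
$$
\mathcal O_N=\big\{\ell\in\mathcal O:\ H_\eps(u_\ell^\eps(\cdot,1))\ge1/N\ \hbox{ for all }\eps\le1/N\big\},\qquad N\in\mathbb N,
$$
cover $\mathcal O$. By the Baire theorem some $\mathcal O_N$ has an interior point $\ell$. Let $k_j$ be as in Lemma \ref{cramer} and put $g_j(x)=1+\kappa\cos(2\pi k_j\cdot x)$. For a small $\kappa>0$ all the functions $g_j\ell$ belong to $\mathcal O_N$.

We have $L_{g_j\ell}=g_jL_\ell$. The commutator of $L_\ell$ with the multiplication by $g_j$ has norm at most $C\gamma(2\pi k_j)^{1/2}$. Hence $\|(g_jL_\ell)^n-g_j^nL_\ell^n\|\to0$ as $j\to\infty$, for each $n$. Also $g_j^n$ converges weakly-$*$ to $\int_0^1t_\theta^n\,d\theta$, where $t_\theta=1+\kappa\cos2\pi\theta$. Summing the exponential series, we find that for fixed $\eps$
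$$
u^\eps_{g_j\ell}(\cdot,1)\ \rightharpoonup\ \bar u^\eps:=\int_0^1u^\eps_\ell(\cdot,t_\theta)\,d\theta\qquad\hbox{weakly in }L^2(\R^d).
$$
Thus $\|\varphi\|\|\bar u^\eps\|\ge H_\eps(\bar u^\eps)\ge1/N$ for all $\eps\le1/N$. But $b\ne0$, so by \eqref{hom} the scalar product of $u_\ell^\eps(\cdot,t)$ and $u_\ell^\eps(\cdot,t')$ tends to zero as $\eps\to0$ whenever $t\ne t'$. By dominated convergence $\|\bar u^\eps\|\to0$, a contradiction.
\end{proof}

\begin{proposition}
If {\rm(G)} fails, there is an admissible $\mu$, periodic in each variable, such that $\sup_t\|e^{tL}\|=\infty$. For this $\mu$ homogenization fails.
\end{proposition}

\begin{proof}
By submultiplicativity there are $\eta,c\in(0,1)$ such that $V_\eta(n)>e^{cn}$ for all $n\ge1$. Put $\delta=c\eta/8$. Let $\mathcal X$ be the set of Borel functions $\mu:\T^d\times\T^d\to[\delta,1]$ with the distance $\iint|\mu-\mu'|(x,x-z)\,a(dz)\,dx$. After identifying functions at distance zero, it is a complete metric space. On bounded functions define $R_\mu=\delta\int_0^\infty e^{-\delta t}e^{tA}\,dt$. Convergence in $\mathcal X$ implies strong convergence of $A$, and hence of $e^{tA}$, in $L^2$. By dominated convergence the sets
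$$
\mathcal X_N=\{\mu\in\mathcal X:\ \|R_\mu f\|_2\le N\|f\|_2\ \hbox{ for all }f\in L^\infty\}
$$
are closed. We show that they have no interior points.

Fix $\mu_0\in\mathcal X$ and $\kappa\in(0,1)$, and let $n$ be so large that $e^{-cn}\le\kappa$. Choose $E$ of positive measure such that the sets $E_j=\mathcal N_\eta^{\,j}E$ satisfy $|E_n|\ge e^{cn}|E|$. Let $j_0$ be the largest $j\le n$ with $|E_j|\le\kappa$. Either $j_0=n$ or $|E_{j_0}|\ge\kappa/V_\eta(1)$. In both cases
$$
|E_{j_0}|\ge\kappa\,e^{cn}|E|/V_\eta(1).
$$
For $x\in E_j\setminus E_{j-1}$, $1\le j\le j_0$, set $\mu(x,y)=1$ if $y\in E_{j-1}$, and $\mu(x,y)=\delta$ otherwise. For all other $x$ set $\mu=\mu_0$. The distance from $\mu$ to $\mu_0$ is at most $\kappa$. The function $w=R_\mu\one_E\ge0$ solves
$$
\Big(\delta+\int\mu(x,x-z)\,a(dz)\Big)w(x)=\delta\one_E(x)+\int\mu(x,x-z)\,w(x-z)\,a(dz).
$$
So $w\ge\delta/2$ on $E$. For $x\in E_j\setminus E_{j-1}$, $j\le j_0$, we have $\theta:=(a*\one_{E_{j-1}})(x)>\eta$ and $(2\delta+\theta)w(x)\ge\theta\inf_{E_{j-1}}w$. By induction, $w\ge\frac\delta2(1+2\delta/\eta)^{-n}\ge\frac\delta2e^{-cn/4}$ on $E_{j_0}$. Therefore
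$$
\|w\|_2^2\ge\frac{\delta^2\kappa}{4V_\eta(1)}\,e^{cn/2}\,\|\one_E\|_2^2,
$$
and $\mu\notin\mathcal X_N$ if $n$ is large.

By the Baire theorem some $\mu\in\mathcal X$ lies in no $\mathcal X_N$. For it $\int_0^\infty e^{-\delta t}\|e^{tA}\|_2\,dt=\infty$. It remains to use \eqref{norms} and the first part of the proof of Theorem \ref{T3}.
\end{proof}

\section{Examples of singular kernels}\label{s_ex}

\begin{proposition}\label{suff}
Suppose that the non-atomic part $a_c$ of $a$ is non-zero and that, for Borel sets $E\subset\T^d$,
\begin{equation}\label{UI}
\|a_c*\one_E\|_2^2=o(|E|)\qquad\hbox{as }|E|\to0 .
\end{equation}
Then {\rm(C)} and {\rm(G)} hold, whatever the atomic part of $a$ is.
\end{proposition}

Condition \eqref{UI} holds if the Fourier transform of $a_c$ vanishes at infinity. Indeed, the convolution is then compact in $L^2$, while $|E|^{-1/2}\one_E\rightharpoonup0$. So Theorem \ref{T1} contains the main theorem of \cite{PZ19}. Condition \eqref{UI} also holds if convolution with $a_c$ maps $L^p$ to $L^2$ for some $p<2$. The Cantor--Lebesgue measure has this property \cite{Ob}, although its convolution operator is not compact. For the spectral theory of positive operators with uniform integrability properties such as \eqref{UI} see \cite{Wu,Gl}.

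\begin{proof}
If (C) fails, take $k_j$ from Lemma \ref{cramer} and put $E_j=\{x:{\rm dist}(k_j\cdot x,\Z)<\kappa\}$. Then $|E_j|=2\kappa$ and $\int|E_j\triangle(E_j+z)|\,a(dz)\to0$. Hence $\|a_c*\one_{E_j}\|_2^2\to2\kappa\,a_c(\R^d)^2$, which contradicts \eqref{UI} for small $\kappa$.

To prove (G), fix $\eta$ and $\kappa>0$. Choose a finite set $D$ of atoms such that the remaining atoms form a measure $a'$ of mass less than $\eta/2$. Let $\Gamma$ be the convolution of the finite measures $\sum_{j\ge0}(2a'/\eta)^{*j}$ and $\sum_{j\ge0}(1+\kappa)^{-j}\delta_{jz}$, $z\in D$. Then
$$
\Gamma\ge\delta_0,\qquad a'*\Gamma\le\frac\eta2\,\Gamma,\qquad\delta_z*\Gamma\le(1+\kappa)\Gamma\quad\hbox{for }z\in D .
$$
Define ${\rm cap}\,E=\inf\{\|g\|_1:\ g\ge0,\ \Gamma*g\ge\one_E\hbox{ a.e.}\}$. This set function is monotone and subadditive, and $|E|/\Gamma(\R^d)\le{\rm cap}\,E\le|E|$. We have
$$
\mathcal N_\eta E\subset E\cup(E+D)\cup\{a'*\one_E>\eta/2\}\cup\{a_c*\one_E>\eta/2\}.
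$$
If $\Gamma*g\ge\one_E$, then $(1+\kappa)\Gamma*g\ge1$ a.e.\ on the first three sets. By \eqref{UI} there is $\kappa_0\in(0,1)$ such that the fourth set has measure at most $\kappa\,{\rm cap}\,E$ whenever ${\rm cap}\,E\le\kappa_0$. For such $E$ we get ${\rm cap}\,\mathcal N_\eta E\le(1+2\kappa)\,{\rm cap}\,E$. Since ${\rm cap}\le1$, it follows that ${\rm cap}\,\mathcal N_\eta^{\,n}E\le\kappa_0^{-1}(1+2\kappa)^n|E|$ for all $E$ and $n$. As $\kappa$ is arbitrary, (G) holds.
\end{proof}

\begin{proposition}
There is a probability measure $a$ on $[0,1]$, bounded below by half of the Lebesgue measure, that satisfies {\rm(M)} and {\rm(C)} but not {\rm(G)}. For this kernel homogenization holds in every continuous medium and fails in some measurable one.
\end{proposition}

\begin{proof}
For $n=8,16,32,\dots$ let $i_n$ be independent and uniformly distributed on $I_n=\{n,\dots,2n-1\}$. Put $Z=\sum_n2^{-i_n^2}$. Let $a$ be the half-sum of the law of $Z$ and the Lebesgue measure on $[0,1]$. Conditions (M) and (C) are evident.

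Fix $n$, and for $i\in I_n$ let $\theta_i(x)=2^{i^2-1}x\bmod1$. Up to an error less than $4^{-n}$, the number $\theta_i(Z)$ equals $1/2$ if $i=i_n$ and $0$ otherwise. Let $H_j$ be the set of $x\in\T$ such that at most $n/8+j$ of the points $\theta_i(x)$, $i\in I_n$, lie in $(1/2,1)$, and all of them are at distance greater than $j4^{-n}$ from $\{0,1/2\}\subset\T$.

If $x\in H_{j+1}\setminus H_j$, then exactly $n/8+j+1$ of these points lie in $(1/2,1)$. With probability greater than $1/8$ the point $\theta_{i_n}(x)$ is one of them, and then $x-Z\in H_j$. Hence $H_{j+1}\subset\mathcal N_{1/16}H_j$. The events $\theta_i(x)\in(1/2,1)$ concern distinct binary digits of $x$, so $0<|H_0|\le e^{-n/4}$ by Hoeffding's inequality. On the other hand, $|H_n|\ge1-4n^24^{-n}\ge1/2$. Thus $V_{1/16}(n)\ge\frac12e^{n/4}$, and (G) fails. The last statement follows from Theorem \ref{T1}.
\end{proof}

\end{document}
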